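\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\Ps}{\mathsf P}
\newcommand{\Ms}{\mathsf M}
\newcommand{\Rs}{\mathsf R}

\title{Linear growth in $p$ for the truncated triangular Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximal triangular Hilbert transform, restricted to $N$ dyadic scales, maps $L^{2p}\times L^{2p}$ to $L^p$ with norm at most $Cp(\log N)^5$. This determines the norm, for all $p\ge2$ and $N\ge4$, up to the factor $(\log N)^5$. The earlier bounds were $Cp^5$ and $CN$. The proof decomposes the testing set into hypercontractive pieces and estimates each piece by two telescoping identities. The linear dependence on $p$ is sharp.
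\end{abstract}

\maketitle

\section{Introduction}

The triangular Hilbert transform with truncation radii $0<r<R$ is the bilinear operator
\begin{equation}\label{def:T}
T_{r,R}(F_1,F_2)(a,b):=\int_{r<|s|\le R}F_1(a+s,b)F_2(a,b+s)\,\frac{ds}{s}.
\end{equation}
Pair it with a third function of $(a,b)$ and substitute $c=a+b+s$. The three functions then sit on the edges of a triangle with vertices $a,b,c$. We write $T^*_{r,R}$ for the supremum of $|T_{r',R'}|$ over $r\le r'\le R'\le R$.

The question of $L^p$ bounds for \eqref{def:T} goes back to Demeter and Thiele \cite{DT10}. A dyadic model was studied in \cite{KTZ}, and cancellation between scales was found in \cite{ZK} and \cite{DKT}. The maximal estimate from $L^3\times L^3$ to $L^{3/2}$, uniform in the truncation, is due to OpenAI \cite{OAI}. Li, Liu, Wang and Wu \cite{LLWW} extended it to all pairs of exponents in $(2,\infty)$. Their Theorem C states that for $2\le p<\infty$
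\begin{equation}\label{e:known}
cp\le \sup_{\|F_1\|_{2p}=\|F_2\|_{2p}=1}\Big\|\sup_{r<R}|T_{r,R}(F_1,F_2)|\Big\|_p\le Cp^5,
\end{equation}
and they leave the optimal order of growth as an open problem.

Throughout the paper we fix an integer $N\ge4$ and put
\[
L:=\log N,\qquad \eta:=\frac1{10L},\qquad T^*_k:=T^*_{2^{-N},2^{-k}}\quad(0\le k\le N).
\]
By dilation, estimates for $T_0^*$ cover all truncations with $R/r\le 2^N$. The letters $c,C$ in estimates and the symbol $\lesssim$ refer to absolute constants.

Our main result is that the growth is linear in $p$, up to a power of the iterated logarithm of $R/r$.

\begin{theorem}\label{mainp}
For all $2\le p<\infty$ and $F_1,F_2\in L^{2p}(\R^2)$,
\[
\|T_0^*(F_1,F_2)\|_p\le Cp\,(\log N)^5\,\|F_1\|_{2p}\|F_2\|_{2p}.
\]
\end{theorem}

Minkowski's and H\"older's inequalities give the bound $CN$. Theorem \ref{mainp} improves on both this bound and \eqref{e:known} as soon as $p$ is large compared with $(\log N)^{5/4}$ and small compared with $N(\log N)^{-5}$. We do not remove the factor $(\log N)^5$, so the problem of \cite{LLWW} in its form uniform in $N$ is not settled here. The theorem does show that an example with growth $p^{1+\varepsilon}$ would need at least $\exp(cp^{\varepsilon/5})$ scales.

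Theorem \ref{mainp} follows from a testing estimate for bounded functions. A dyadic square has level $k$ if its side length is $2^{-k}$. A \emph{configuration} consists of a dyadic square $Q=I\times J$ of level $0\le k<N$, measurable sets $S\subseteq I$ and $S'\subseteq J$, and a set $E\subseteq S\times S'$ of positive measure. Its \emph{score} is
\begin{equation}\label{def:score}
\sigma:=\frac{|E|}{(|S||S'|)^{1-\eta}|Q|^{\eta}}\in(0,1].
\end{equation}

\begin{theorem}\label{maint}
If $|F_1|,|F_2|\le1$, then every configuration satisfies
\[
\int_E T_k^*(F_1,F_2)\le CL^4\,|E|\Big(2+\log\frac1\sigma\Big).
\]
\end{theorem}

Taking $S=S'=[0,1)$ and a level set for $E$ gives the endpoint estimate
\begin{equation}\label{e:exp}
\int_{[0,1)^2}\exp\big(cL^{-4}\,T_0^*(F_1,F_2)\big)\le C\qquad\text{for }|F_1|,|F_2|\le1.
\end{equation}
For distributional estimates of this kind for the bilinear Hilbert transform, see \cite{BG}.

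A key difficulty is that a sparse set $E$, viewed as a matrix and normalized by its density, may have as many large singular values as a power of the reciprocal density. The trace energies in \cite{OAI} and \cite{LLWW} pay for this in every stopping generation, and the number of generations is already of order $\log(1/\sigma)$. We therefore stop whenever $E$ concentrates on an arbitrary product set. What remains is hypercontractive and has few large singular values. Theorem \ref{maint} is thereby reduced to the following estimate, whose right-hand side does not involve the density.

\begin{theorem}\label{mainx}
Let $K\ge1$ and $d\ge e^{-N}$. Let $m,m'$ be absolutely continuous probability measures on $[0,1)$. For $0\le k<N$ let $S_k,S_k'\subseteq[0,1)$ and $E_k\subseteq S_k\times S'_k$ be measurable sets decreasing in $k$, and put $P_k:=d^{-1}1_{E_k}$. Assume that for every dyadic square $I\times J$ of side length $h=2^{-k}$,
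\begin{gather}
m(S_k\cap I)\le Kh,\qquad m'(S_k'\cap J)\le Kh,\label{h1}\\
\sup_b\int_IP_k(a,b)\,dm(a)\le Kh,\qquad \sup_a\int_JP_k(a,b)\,dm'(b)\le Kh,\label{h2}\\
\iint_{U\times U'}P_k\,dm\,dm'\le Kh^{1/2}\big(m(U)m'(U')\big)^{3/4}\quad\text{for all }U\subseteq I,\ U'\subseteq J.\label{h3}
\end{gather}
Then for all real functions $\omega,F_1,F_2$ on $\R^2$ bounded by $1$,
\[
\Big|\sum_{k=0}^{N-1}\iint\omega\,P_k\,T_{2^{-k-1},2^{-k}}(F_1,F_2)\,dm\,dm'\Big|\le C_KL^3.
\]
\end{theorem}

The proof belongs to the line of arguments by telescoping, positivity and the Cauchy--Schwarz inequality that begins with \cite{K12}. As in \cite{DST}, we telescope with Gaussians, cut the functions off to sets depending on the scale, and estimate the resulting jumps. The heat flow of a trace function of a joint Gram matrix is the idea of \cite{OAI}. Energies of logarithmic type, Schur's test for the testing set, and the comparison of Hessians through resolvents appear in \cite{LLWW}. Lemma \ref{l:entropy} is a variant of those arguments. The energy in Lemma \ref{l:resolvent} is a matrix relative of the Bellman function for the Carleson embedding theorem \cite{NTV}.

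The passage to denser product sets is a density increment argument, in the spirit of \cite{KLM}. The link between expansion of small sets and the number of large eigenvalues is known from \cite{ABS}. The use of these two ideas for a singular integral, with a total cost linear in $\log(1/\sigma)$, appears to be new.

The next theorem shows that Theorem \ref{mainp} and the trivial bound are together optimal up to the factor $(\log N)^5$. The example is the one behind the lower bound in \eqref{e:known}.

\begin{theorem}\label{T:sharp}
For $2\le p<\infty$, the norm of $T_0^*$ from $L^{2p}\times L^{2p}$ to $L^p$ is at least $c\min(p,N)$.
\end{theorem}

Section \ref{S:p} derives Theorem \ref{mainp} from Theorem \ref{maint}. The upper bound in \eqref{e:known} is used only there, and only for $p\le\log N$. Section \ref{S:t} derives Theorem \ref{maint} from Theorem \ref{mainx}, which is proved in Section \ref{S:x}. Section \ref{S:sharp} contains the proof of Theorem \ref{T:sharp}.

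\section{Proof of Theorem \ref{mainp}}\label{S:p}

We deduce Theorem \ref{mainp} from Theorem \ref{maint} through a lemma proved at the end of this section. If $p\le L$, then $p^5\le pL^4$ and \eqref{e:known} applies. Assume therefore $p\ge L$. Normalize $\|F_1\|_{2p}=\|F_2\|_{2p}=1$ and put $f:=\max(|F_1|,|F_2|)$.

Let $\Lambda:=C_0pL^5$ with a large absolute constant $C_0$, and let $h>0$. Split
\[
F_i=F_i^{\rm hi}+F_i^{\rm mid}+F_i^{\rm lo}
\]
according as $f>h$, or $h/N<f\le h$, or $f\le h/N$. This bounds $T_0^*(F_1,F_2)$ by nine terms.

The terms with a low factor and no high factor are pointwise at most $CN\cdot h^2/N\le\Lambda h^2/3$ in total. By Minkowski's inequality, the terms with a high factor have $L^1$ norm at most
\[
CN\big(h\|F_1^{\rm hi}\|_1+h\|F_2^{\rm hi}\|_1+\|F_1^{\rm hi}\|_2\|F_2^{\rm hi}\|_2\big)\lesssim N\int_{f>h}f^2.
\]
To the remaining term we apply Lemma \ref{l:distribution} with the functions $F_i^{\rm mid}/h$, the set $\Omega=\{f>h/N\}$, and $\lambda=\Lambda/3$. For large $C_0$ we obtain
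\[
|\{T_0^*(F_1,F_2)>\Lambda h^2\}|\lesssim N^{-2p}\,|\{f>h/N\}|+\frac{N}{\Lambda h^2}\int_{f>h}f^2.
\]
Multiply by $2p\Lambda^ph^{2p-1}$ and integrate in $h$. This gives
\[
\|T_0^*(F_1,F_2)\|_p^p\lesssim(\Lambda^p+N\Lambda^{p-1})\|f\|_{2p}^{2p}\lesssim N\Lambda^p.
\]
Since $N^{1/p}\le e$, Theorem \ref{mainp} follows.

\begin{lemma}[Distributional estimate]\label{l:distribution}
If $|F_1|,|F_2|\le1_\Omega$ and $\lambda\ge4$, then
\[
|\{T_0^*(F_1,F_2)>\lambda\}|\lesssim N^2e^{-c\lambda/L^4}|\Omega|.
\]
\end{lemma}

\begin{proof}
Let $g_k(a,b)$ be the smaller of the two numbers
\[
2^k\int_{|s|\le2^{-k}}1_\Omega(a+s,b)\,ds,\qquad 2^k\int_{|s|\le2^{-k}}1_\Omega(a,b+s)\,ds.
\]
The annulus $2^{-k-1}<|s|\le2^{-k}$ contributes at most $2g_k$ to \eqref{def:T} in absolute value. At a given point let $k$ be the least index with $g_k\ge1/N$, or $k=N$ if there is none below $N$. Then $T_0^*\le T_k^*+2$ at that point. Hence the level set is covered by the sets
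\[
E_Q:=Q\cap\{g_k\ge1/N\}\cap\{T_k^*>\lambda/2\},
\]
where $Q=I\times J$ runs over the dyadic squares of level $0\le k<N$.

Let $S'$ be the set of $b\in J$ whose horizontal line meets $\Omega\cap3Q$ in length at least $|I|/N$. Define $S\subseteq I$ likewise with vertical lines. Then $E_Q\subseteq S\times S'$, and both $|S|/|I|$ and $|S'|/|J|$ are at most $N|\Omega\cap3Q|/|Q|$. If $|E_Q|>0$, Theorem \ref{maint} shows that the score of this configuration satisfies $\sigma\lesssim e^{-c\lambda/L^4}$. As $1-\eta\ge1/2$,
\[
|E_Q|=\sigma\Big(\frac{|S||S'|}{|Q|}\Big)^{1-\eta}|Q|\le\sigma N|\Omega\cap3Q|.
\]
Summing over $Q$ and over the $N$ levels proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{maint}}\label{S:t}

We prove Theorem \ref{maint} using Theorem \ref{mainx}. We may assume that $F_1,F_2$ are real. Put $\phi(\sigma):=2+\log(1/\sigma)$, and let $V$ be the supremum of
\begin{equation}\label{e:ratio}
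\frac1{|E|\,\phi(\sigma)}\int_ET_k^*(F_1,F_2)
\end{equation}
over all configurations and all real $F_1,F_2$ bounded by $1$. Since $T_k^*\lesssim N$, the number $V$ is finite, and \eqref{e:ratio} is $O(1)$ when $\sigma<e^{-N}$. For $\sigma\ge e^{-N}$ we will show
\begin{equation}\label{e:recursion}
\int_ET_k^*(F_1,F_2)\le CL^3|E|+V|E|\,(\phi(\sigma)-\eta).
\end{equation}
If $V\ge2CL^3/\eta$, this bounds \eqref{e:ratio} by $V-V\eta/(2N+4)$ for all such configurations, so that $V=O(1)$. In either case $V\lesssim L^3/\eta\lesssim L^4$, which is the theorem.

To prove \eqref{e:recursion}, translate and dilate so that $Q=[0,1)^2$. Levels are now counted from $Q$, and $N'\le N$ of them remain. Accordingly, $T_k^*$ has lower truncation $2^{-N'}$ in the rest of this section. Put
\[
dm:=\frac{1_S\,da}{|S|},\qquad dm':=\frac{1_{S'}\,db}{|S'|},\qquad d:=\frac{|E|}{|S||S'|}\ge\sigma\ge e^{-N}.
\]
Call a dyadic interval $I\subseteq[0,1)$ stopping for $m$ if it is maximal with $m(I)>8|I|$. These intervals have total length at most $1/8$. Let $S_k$ be $S$ with the stopping intervals of length at least $2^{-k}$ removed. Define stopping intervals for $m'$ and the sets $S_k'$ in the same way. Then \eqref{h1} holds with $K=8$.

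We construct decreasing sets $E_k$, $0\le k<N'$, starting from $E_{-1}:=E$. To pass from $E_{k-1}$ to $E_k$, we treat each dyadic square $Q'=I\times J$ of level $k$ in one of two ways.

If $I$ is stopping for $m$ or $J$ is stopping for $m'$, we remove $E':=E_{k-1}\cap Q'$. When $|E'|>0$, we call $(Q',S\cap I,S'\cap J,E')$ a configuration of the first kind.

Otherwise we choose a maximal family of pairwise disjoint sets $E'\subseteq E_{k-1}\cap Q'$, each belonging to some configuration $(Q',U,U',E')$ of score greater than $e^2\sigma$. The family is countable, because its members have positive measure. We remove all these sets and call their configurations of the second kind.

Now $E_k\subseteq S_k\times S_k'$. By maximality and \eqref{def:score}, the function $P_k:=d^{-1}1_{E_k}$ satisfies
\begin{equation}\label{e:spread}
\iint_{U\times U'}P_k\,dm\,dm'\le e^2h^2\Big(\frac{m(U)}h\cdot\frac{m'(U')}h\Big)^{1-\eta}
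\end{equation}
for every dyadic square $I\times J$ of side length $h=2^{-k}$ and all $U\subseteq S_k\cap I$, $U'\subseteq S_k'\cap J$. Both fractions are at most $8$ and $\eta\le1/4$, so \eqref{h3} holds with an absolute constant.

To achieve \eqref{h2}, we discard a small set. In a square $I\times J$ of level $k$, let $U'$ be the set of $b\in J$ with $\int_IP_k(a,b)\,dm(a)>8e^3h$. Put $\beta:=m'(U')/h$. From \eqref{e:spread} with $U=S_k\cap I$ we get
\[
8e^3\beta h^2\le\iint_{I\times U'}P_k\,dm\,dm'\le8e^2\beta^{1-\eta}h^2.
\]
Hence $\beta\le e^{-1/\eta}=N^{-10}$, and $|E_k\cap(I\times U')|\lesssim N^{-10}h^2|E|$. Let $X$ be the union of the sets $E_k\cap(I\times U')$ over all squares and levels, together with the analogous sets for the other variable. Then $|X|\lesssim N^{-9}|E|$ and so $\int_XT_0^*\lesssim|E|$. The sets $E_k\setminus X$ satisfy \eqref{h1}, \eqref{h2} and \eqref{h3} with an absolute constant $K$.

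For $y\in E$ let $k(y)$ be the level at which $y$ is removed, or $N'$ if it is never removed. At the point $y$ we have
\[
T_0^*\le T_{k(y)}^*+2\max_{0\le j\le k(y)}|T_{2^{-j},1}|+C.
\]
Choose a maximizing $j(y)$ measurably and let $\omega(y)$ be the sign of $T_{2^{-j(y)},1}$ at $y$. The sets $\{y\in E\setminus X:j(y)>k\}$ are decreasing subsets of $E_k\setminus X$, and are empty for $k\ge N'$. Theorem \ref{mainx} applies to them. Since $d|S||S'|=|E|$, it gives
\[
\int_ET_0^*\le CL^3|E|+V\sum_{E'}|E'|\,\phi(\sigma'),
\]
where the sum runs over the configurations of both kinds and $\sigma'$ denotes their scores.

It remains to estimate this sum. List the configurations of the first kind, with squares $Q_i=I_i\times J_i$, sets $E_i'$ and scores $\sigma_i$. Put
\[
w_i:=|E_i'|/|E|,\qquad v_i:=m(I_i)m'(J_i),\qquad x:=\sum_iw_i.
\]
The squares $Q_i$ are pairwise disjoint, so $\sum v_i\le1$. Each has a stopping side, so $\sum|Q_i|\le1/4$. By \eqref{def:score} we have $\sigma/\sigma_i=v_i^{1-\eta}|Q_i|^\eta/w_i$. Jensen's and H\"older's inequalities give
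\[
\sum_iw_i\log\frac\sigma{\sigma_i}\le x\log\frac{4^{-\eta}}x\le-\eta x+1-x,
\]
where the middle term is read as $0$ if $x=0$. The sets of the second kind have total measure at most $(1-x)|E|$ and satisfy $\phi(\sigma')\le\phi(\sigma)-2$. As $\phi(\sigma)\ge2$, we conclude
\[
\frac1{|E|}\sum_{E'}|E'|\phi(\sigma')\le x\phi(\sigma)-\eta x+(1-x)+(1-x)(\phi(\sigma)-2)\le\phi(\sigma)-\eta.
\]
This proves \eqref{e:recursion} and Theorem \ref{maint}.

\section{Proof of Theorem \ref{mainx}}\label{S:x}

In this section constants may depend on $K$, and $\|\cdot\|_{\mathfrak S_q}$ denotes the Schatten norm. Put
\[
n:=\lceil\log_2N\rceil,\qquad\tau:=N^{-2n},
\]
so that $n\ge2$ and $\log(1/\tau)\lesssim L^2$. Define
\[
A(c,b):=F_1(c-b,b)1_{[-1,3]}(c),\qquad B(c,a):=F_2(a,c-a)1_{[-1,3]}(c).
\]
For $a,b\in[0,1)$ and $|s|\le1$, the integrand of \eqref{def:T} is $A(c,b)B(c,a)/s$ with $c=a+b+s$. We will use only that $A$ and $B$ are bounded by $1$ and vanish for $c\notin[-1,3]$. By averaging in $c$ over a fine partition and passing to the limit, we may assume that both are step functions of $c$, with respect to one finite partition.

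Let $\gamma_t$ be the centered Gaussian density of variance $t$, and let $\varphi_t:=\sqrt t\,\gamma_t'$. For $4^{-k-1}<t\le4^{-k}$ we write $P:=\omega P_k$. For parameters $u,v,w\in\R$ and $j\in\{1,2,4\}$ we use the measures
\[
d\mu_j:=\gamma_{jt}(a-u)\,dm(a),\qquad d\nu_j:=\gamma_{jt}(b-v)\,dm'(b),\qquad d\rho:=\gamma_t(c-w)\,dc.
\]
Note that $\gamma_t+|\varphi_t|\lesssim\gamma_{2t}$. For a function $f$ of $(u,v,w,t)$ we write
\[
[f]:=\iint f(u,v,u+v,t)\,du\,dv,\qquad\int f\,d\varpi:=\int_{4^{-N}}^1[f]\,\frac{dt}t.
\]
The bracket annihilates $(\partial_u+\partial_w)f$ and $(\partial_v+\partial_w)f$. Hence
\begin{equation}\label{e:plane}
[\partial_u^2f]=[\partial_v^2f]=[\partial_w^2f]=[\partial_u\partial_vf]=-[\partial_v\partial_wf].
\end{equation}
We apply this only to smooth functions which, together with their derivatives, have Gaussian decay on the plane $w=u+v$.

Define
\begin{equation}\label{def:delta}
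\delta:=\iiint P(a,b)A(c,b)B(c,a)\,\varphi_t(a-u)\varphi_t(b-v)\varphi_t(c-w)\,dc\,dm\,dm'.
\end{equation}
The bracket of the product of the three factors $\varphi_t$ equals $t^{-1/2}\gamma_3'''(s/\sqrt t)$ with $s=c-a-b$, and
\[
\int_{\varepsilon^2}^1t^{-1/2}\gamma_3'''(s/\sqrt t)\,\frac{dt}t=\frac2s\big(\gamma_3''(s/\varepsilon)-\gamma_3''(s)\big).
\]
This differs from the nonzero multiple $-2\gamma_3''(0)$ of $s^{-1}1_{\varepsilon<|s|\le1}$ by a function with $L^1$ norm $O(1)$. For each $(a,b)$, the set of $t$ with $(a,b)\in E_k$ is an interval $(\varepsilon^2,1]$. Also $\iint P_0\,dm\,dm'\le K$. It therefore suffices to prove
\begin{equation}\label{e:goal}
\int|\delta|\,d\varpi\lesssim L^3.
\end{equation}
The next three subsections each establish one estimate. The fourth combines them.

\subsection{Hypercontractivity: a Schatten bound for the testing function}

\begin{lemma}\label{l:schatten}
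Let $4^{-k-1}\le t\le4^{-k}$ and $i,j\in\{1,2,4\}$. Uniformly in $u$ and $v$,
\begin{equation}\label{e:schur}
\mu_i(S_k)+\nu_j(S_k')+\sup_b\int P_k\,d\mu_i+\sup_a\int P_k\,d\nu_j\lesssim1.
\end{equation}
Moreover, the operator $\Ps:L^2(\mu_i)\to L^2(\nu_j)$ with kernel $\omega P_k$ satisfies $\|\Ps\|_{\mathfrak S_{2n}}\lesssim1$.
\end{lemma}

\begin{proof}
Estimate \eqref{e:schur} follows by summing \eqref{h1} and \eqref{h2} over the dyadic intervals $I$ of length $h=2^{-k}$. For the Gaussian $g=\gamma_{it}(\cdot-u)$ we have
\[
\sum_Ih^{1/4}\,(\sup_Ig)(\inf_Ig)^{-3/4}\lesssim1,
\]
and likewise in the other variable. So \eqref{h3} gives
\[
\iint_{U\times U'}P_k\,d\mu_i\,d\nu_j\lesssim\big(\mu_i(U)\nu_j(U')\big)^{3/4}
\]
for all $U,U'$. Restrict the two measures to $S_k$ and $S_k'$, where they have mass $O(1)$. The layer cake formula then shows that $\Ps$ and $\Ps^*$ map $L^{3/2}$ to $L^3$ with norm $O(1)$. By \eqref{e:schur} they are also bounded on $L^1$. By Riesz--Thorin interpolation they map
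\[
L^{1/(1-\theta)}\to L^{1/(1-2\theta)},\qquad0\le\theta\le1/3,
\]
with norm $O(1)$.

Each function $P_k(a,\cdot)$ has $L^1$ norm $O(1)$ and is bounded by $e^N$. Its norm in $L^{1/(1-\theta)}$ is thus $O(1)$ for $\theta=2^{-n}\le1/N$. Apply $\Ps^*$ and $\Ps$ alternately to $\omega P_k(a,\cdot)$, altogether $n-1$ times. Each step doubles $\theta$, so the result has $L^2$ norm at most $C^n$. It follows that the alternating product with $n$ factors has Hilbert--Schmidt norm at most $C^n$. The square of this norm is $\tr(\Ps^*\Ps)^n$.
\end{proof}

Dividing $\omega$ by a constant, we assume from now on that all integrals $\int|\omega|P_k\,d\mu_i$ and $\int|\omega|P_k\,d\nu_j$ in the range of Lemma \ref{l:schatten} are at most $1$.

\subsection{Entropy: telescoping in the variable shared by $A$ and $B$}

Let $\mathcal K:=L^2(S_k',\nu_2)\oplus L^2(S_k,\mu_2)$ and define the finite rank operator $Z:\mathcal K\to L^2(\rho)$ by
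\[
Z(g,f)(c):=\int_{S_k'}A(c,b)g(b)\,d\nu_2+\int_{S_k}B(c,a)f(a)\,d\mu_2.
\]
Let $\xi(c):=-(c-w)/\sqrt t$, so that $\xi\,d\rho=\varphi_t(c-w)\,dc$. Put
\[
W:=Z^*Z,\qquad D:=Z^*\xi Z=-\sqrt t\,\partial_wW.
\]
In an orthonormal eigenbasis of $W$, with eigenvalues $\lambda_i$, define
\[
\G:=\sum_{i,j}\frac{|D_{ij}|^2}{\lambda_i+\lambda_j+2\tau}.
\]

\begin{lemma}\label{l:entropy}
We have $\int\G\,d\varpi\lesssim L^2$.
\end{lemma}

\begin{proof}
Let $\Phi(x):=(x+\tau)\log(1+x/\tau)-x$. The Hessian of $\tr\Phi$ at a positive semidefinite matrix $\Gamma$ is
\[
q_\Gamma(Y,Y')=\int_0^\infty\tr\big((\Gamma+\tau+s)^{-1}Y(\Gamma+\tau+s)^{-1}Y'\big)\,ds.
\]
It is a positive form on symmetric matrices, and $q_\Gamma(Y,Y)$ decreases as $\Gamma$ increases. The inequality between arithmetic and geometric means gives $q_W(D,D)\ge2\G$.

Write $ZZ^*=\Gamma_A+\Gamma_B$ according to the two summands of $\mathcal K$, and put
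\[
\Hc:=\tr\Phi(W)=\tr\Phi(\Gamma_A+\Gamma_B),\qquad\Hc_A:=\tr\Phi(\Gamma_A),\qquad\Hc_B:=\tr\Phi(\Gamma_B).
\]
For fixed $\rho$, the operator $\Gamma_A$ is linear in $\nu_2$ and $\Gamma_B$ is linear in $\mu_2$. For fixed $\mu_2,\nu_2$, the operator $W$ is linear in $\rho$. Let $q_{uu},q_{uv},q_{vv}$ be the values of $q_{\Gamma_A+\Gamma_B}$ on the corresponding pairs from $\partial_u\Gamma_B$ and $\partial_v\Gamma_A$. Let $q_{ww}:=q_W(\partial_wW,\partial_wW)$.

Fix $k$. The heat equation $\partial_t\gamma_{jt}=\frac j2\gamma_{jt}''$ and the chain rule give
\[
\partial_t\Hc=(\partial_u^2\Hc-q_{uu})+(\partial_v^2\Hc-q_{vv})+\tfrac12(\partial_w^2\Hc-q_{ww}),\qquad\partial_u\partial_v\Hc=q_{uv}.
\]
By \eqref{e:plane} and $2q_{uv}\le q_{uu}+q_{vv}$,
\[
\partial_t[\Hc]=\big[\tfrac52q_{uv}-q_{uu}-q_{vv}-\tfrac12q_{ww}\big]\le\big[\tfrac14(q_{uu}+q_{vv})-\tfrac12q_{ww}\big].
\]
The function $\Hc_B$ does not depend on $v$, so all brackets in \eqref{e:plane} vanish for it. The same computation yields
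\[
\partial_t[\Hc_B]\le-[q_{\Gamma_B}(\partial_u\Gamma_B,\partial_u\Gamma_B)]\le-[q_{uu}],
\]
and similarly $\partial_t[\Hc_A]\le-[q_{vv}]$. With $e_k(t):=[\Hc+\Hc_A+\Hc_B]\ge0$ we obtain $[\G]\le-te_k'(t)$. Integrating and summing over $k$,
\[
\int\G\,d\varpi\le e_{N-1}(4^{-N})+\sum_{k=0}^{N-2}(e_k-e_{k+1})(4^{-k-1}).
\]

By \eqref{e:schur} we have $\|W\|\lesssim1$, so $0\le\Phi'\lesssim L^2$ on the spectra involved. Since $[\tr W]\lesssim1$, the first term is $O(L^2)$. Passing from $k$ to $k+1$ subtracts positive operators from $\Gamma_A$ and $\Gamma_B$, and the bracket of their traces is at most
\[
4m'(S_k'\setminus S_{k+1}')+4m(S_k\setminus S_{k+1}).
\]
These quantities sum to at most $8$, so the jumps also contribute $O(L^2)$.
\end{proof}

We use $\G$ through the following splitting of $D$. Let $r$ be the exponent dual to $2n$.

\begin{lemma}\label{l:split}
There are operators $Y:\mathcal K\to L^2(\rho)$ and $D_0:\mathcal K\to\mathcal K$ with
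\begin{equation}\label{e:split}
D=Z^*Y+Y^*Z+D_0,\qquad\|Y\|_{\mathfrak S_2}^2\le\G,\qquad\int\|D_0\|_{\mathfrak S_r}\,d\varpi\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
In the eigenbasis of $W$ put
\[
\tilde Y_{ij}:=\frac{\sqrt{\lambda_i}\,D_{ij}}{\lambda_i+\lambda_j+2\tau},\qquad(D_0)_{ij}:=\frac{2\tau D_{ij}}{\lambda_i+\lambda_j+2\tau}.
\]
Then $D=W^{1/2}\tilde Y+\tilde Y^*W^{1/2}+D_0$ and $\|\tilde Y\|_{\mathfrak S_2}^2\le\G$. With the polar decomposition $Z=OW^{1/2}$, the operator $Y:=O\tilde Y$ satisfies the first two claims.

Let $M:=\|(1+|\xi|)Z\|_{\mathfrak S_2}^2$. From
\[
D_0=\int_0^\infty2\tau e^{-2\tau s}\,e^{-sW}De^{-sW}\,ds
\]
we get $\|D_0\|_{\mathfrak S_1}\le\|D\|_{\mathfrak S_1}\le M$. Moreover,
\[
\|D_0\|_{\mathfrak S_2}^2\le2\tau\G\le2\tau\|O^*\xi Z\|_{\mathfrak S_2}^2\le2\tau M.
\]
By H\"older's inequality and the choice of $\tau$,
\[
\|D_0\|_{\mathfrak S_r}\le M^{1-1/n}(2\tau M)^{1/(2n)}\lesssim N^{-1}M^{1-1/(2n)}.
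\]
By \eqref{h1}, the supports of $m,m',A,B$, and $t\le1$, we have $M\lesssim e^{-c(u^2+v^2)}$ on the plane $w=u+v$. The range of $t$ has measure $O(N)$ with respect to $dt/t$, and the last claim follows.
\end{proof}

\subsection{Resolvent: telescoping in the variables of the testing function}

Define
\[
U(c,b):=\int P(a,b)B(c,a)\varphi_t(a-u)\,dm(a).
\]

\begin{lemma}\label{l:resolvent}
We have $\int\|U\|_{L^2(\rho\times\nu_2)}^2\,d\varpi\lesssim L^4$.
\end{lemma}

\begin{proof}
Let $\Ps:L^2(\mu_1)\to L^2(\nu_2)$ have kernel $P$ and put $\Ms:=\Ps^*\Ps$. By our normalization and Schur's test, $\Ms$ is a contraction on $L^2(\mu_1)$ and on bounded functions. For complex $|\zeta|\le1/2$ put
\[
\Rs:=(1-\zeta\Ms)^{-1},\qquad z:=\Rs B,
\]
where the operators act in the variable $a$ for each fixed $c$. Then $|z|\le2$. Let $U_\zeta$ be defined as $U$ with $z$ in place of $B$, so that $U_0=U$.

Assume first that $0<\zeta\le1/2$. With norms and inner products in $L^2(\rho\times\mu_1)$ or $L^2(\rho\times\nu_2)$, define
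\[
\J(f):=2\langle B,f\rangle-\|f\|^2+\zeta\|\Ps f\|^2,\qquad\Pi:=\langle B,\Rs B\rangle=\max_f\J(f)=\J(z).
\]
Derivatives of $\J$ in the parameters are taken with $f=z$ frozen. Since $\J$ is linear in $\rho$ and $\nu_2$ and quadratic in $\mu_1$, the heat equation gives
\[
t\partial_t\Pi=t\partial_t\J=t\big(\tfrac12\partial_u^2+\partial_v^2+\tfrac12\partial_w^2\big)\J-\zeta\|U_\zeta\|^2.
\]
The maximum property gives $\partial_u^2\J\le\partial_u^2\Pi$. We have $\partial_w^2\J=\partial_w^2\Pi$, because $z$ does not depend on $w$. With $\dot\Ms:=\sqrt t\,\partial_v\Ms$, differentiating the resolvent twice gives
\[
t\partial_v^2\Pi=t\partial_v^2\J+2\zeta^2\langle\dot\Ms z,\Rs\dot\Ms z\rangle\ge t\partial_v^2\J+2\zeta^2\|\dot\Ms z\|^2.
\]
Using \eqref{e:plane}, we arrive at
\begin{equation}\label{e:Pi}
t\partial_t[\Pi]\le\big[-2t\,\partial_v\partial_w\Pi-\zeta\|U_\zeta\|^2-2\zeta^2\|\dot\Ms z\|^2\big].
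\end{equation}

We estimate the mixed derivative. The kernel $H$ of $\Rs\dot\Ms\Rs$ is symmetric and supported in $S_k\times S_k$. There the kernel of $D$ is $D(a,a')=\int B(c,a)B(c,a')\,\xi\,d\rho$. Hence
\[
t\,\partial_v\partial_w\Pi=-\zeta\iint D(a,a')H(a,a')\,d\mu_1(a)\,d\mu_1(a').
\]
Insert \eqref{e:split} and identify $Y$ with its kernel. Each of the first two terms gives $\langle Y,\Rs\dot\Ms z\rangle$. As $\mu_1\lesssim\mu_2$ and $\|\Rs\|\le2$, this is $O(\G^{1/2}\|\dot\Ms z\|)$. Since $\sqrt t\,|\gamma_{2t}'|\lesssim\gamma_{4t}$, Lemma \ref{l:schatten} with $(i,j)=(1,4)$ gives $\|\dot\Ms\|_{\mathfrak S_{2n}}\lesssim1$. The third term is therefore $O(\|D_0\|_{\mathfrak S_r})$. Absorbing $\zeta\G^{1/2}\|\dot\Ms z\|$ by the last term of \eqref{e:Pi}, we obtain
\begin{equation}\label{e:Pi2}
\zeta\big[\|U_\zeta\|^2\big]\le-t\partial_t[\Pi]+C\big[\G+\|D_0\|_{\mathfrak S_r}\big].
\end{equation}

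Write $\Pi_k$ and $\Ps_k$ to display the level. We have $0\le[\Pi_k]\le2[\|B\|^2]\lesssim1$. At $t=4^{-k-1}$, use the maximizer $z$ for $\Pi_k$ as a competitor for $\Pi_{k+1}$. The functions $z$, $\Ps_kz$ and $\Ps_{k+1}z$ are bounded by $2$, so
\[
[\Pi_k-\Pi_{k+1}]\le\zeta\big[\|\Ps_kz\|^2-\|\Ps_{k+1}z\|^2\big]\lesssim\iint(P_k-P_{k+1})\,dm\,dm'.
\]
These jumps sum to $O(1)$. Let $\Theta(\zeta):=\int\|U_\zeta\|^2\,d\varpi$. Integrating \eqref{e:Pi2} and using Lemmas \ref{l:entropy} and \ref{l:split}, we get
\begin{equation}\label{e:slit}
\Theta(\zeta)\lesssim L^2/\zeta,\qquad0<\zeta\le1/2.
\end{equation}

To reach $\zeta=0$, we use analyticity. For complex $|\zeta|\le1/2$ we have
\[
|U_\zeta|\le2\int|P||\varphi_t(a-u)|\,dm\lesssim1.
\]
Estimating one factor of $|U_\zeta|^2$ by the middle expression and the other by a constant gives $[\|U_\zeta\|^2]\lesssim\iint P_0\,dm\,dm'\lesssim1$. Thus $\Theta(\zeta)\lesssim N$ on this disc. The map $\zeta\mapsto U_\zeta$ is analytic with values in a Hilbert space whose squared norm is $\Theta$, so $\log\Theta$ is subharmonic.

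Put $\zeta_0:=(2L)^{-2}$ and slit the disc along $[\zeta_0,1/2]$. In the slit disc, the harmonic measure $\kappa$ of the circle, seen from $0$, satisfies $\kappa\lesssim\sqrt{\zeta_0}$; see \cite[Chapter III]{GM}. By \eqref{e:slit} we have $\Theta\lesssim L^4$ on the slit. Hence
\[
\Theta(0)\lesssim L^{4(1-\kappa)}N^\kappa\lesssim L^4,
\]
because $N^\kappa=e^{\kappa L}\lesssim1$.
\end{proof}

The hypotheses and Lemmas \ref{l:schatten}--\ref{l:split} are symmetric under exchanging $(a,u,B)$ with $(b,v,A)$. So Lemma \ref{l:resolvent} also holds, with the norm of $L^2(\rho\times\mu_2)$, for
\[
U'(c,a):=\int P(a,b)A(c,b)\varphi_t(b-v)\,dm'(b).
\]

\subsection{Cauchy--Schwarz: conclusion of the proof}

On $S_k'\times S_k$ the kernel of $D$ is $D(b,a)=\int A(c,b)B(c,a)\,\xi\,d\rho$. Thus \eqref{def:delta} reads
\[
\delta=\iint P(a,b)\varphi_t(a-u)\varphi_t(b-v)D(b,a)\,dm\,dm'.
\]
By \eqref{e:split},
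\[
D(b,a)=\int Y(c,b)B(c,a)\,d\rho+\int A(c,b)Y(c,a)\,d\rho+D_0(b,a).
\]
The first summand contributes
\[
\iint Y(c,b)U(c,b)\varphi_t(b-v)\,d\rho\,dm'
\]
to $\delta$. Since $|\varphi_t|\lesssim\gamma_{2t}$, this is $O(\G^{1/2}\|U\|)$. The second summand contributes $O(\G^{1/2}\|U'\|)$ in the same way. The third pairs a block of $D_0$ with the operator $L^2(\mu_2)\to L^2(\nu_2)$ of kernel $P$, composed on each side with multiplication by the bounded function $\varphi_t/\gamma_{2t}$, suitably translated. By Lemma \ref{l:schatten} it contributes $O(\|D_0\|_{\mathfrak S_r})$. Therefore
\[
|\delta|\lesssim\G^{1/2}\big(\|U\|+\|U'\|\big)+\|D_0\|_{\mathfrak S_r}.
\]
The Cauchy--Schwarz inequality and Lemmas \ref{l:entropy}, \ref{l:split} and \ref{l:resolvent} give
\[
\int|\delta|\,d\varpi\lesssim L\cdot L^2+1.
\]
This is \eqref{e:goal}, and Theorem \ref{mainx} is proved.

We close this section by noting where the finiteness of $N$ matters. It is used to discard the set $X$ in Section \ref{S:t}, to sum $D_0$ over the scales in Lemma \ref{l:split}, and to bound $\Theta$ on the disc in Lemma \ref{l:resolvent}. A bound uniform in $N$ along these lines would need a replacement for each of the three steps.

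\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

Let $F_1=F_2$ be the indicator function of $[0,2]\times[-1,2]$, and let $j:=\min(\lfloor p\rfloor,N)$. Consider $0<a<2^{-j}$ and $0<b<1$. For $2^{-j}<|s|\le1$, the product $F_1(a+s,b)F_2(a,b+s)$ equals $1$ if $s>0$ and vanishes if $s<0$. Hence
\[
T_0^*(F_1,F_2)(a,b)\ge T_{2^{-j},1}(F_1,F_2)(a,b)=j\log2
\]
on a set of measure $2^{-j}$. It follows that
\[
\|T_0^*(F_1,F_2)\|_p\ge2^{-j/p}j\log2\ge\tfrac12j\log2,
\]
while $\|F_1\|_{2p}\|F_2\|_{2p}=6^{1/p}\le\sqrt6$. This proves Theorem \ref{T:sharp}.

\begin{thebibliography}{99}

\bibitem{ABS} S. Arora, B. Barak, D. Steurer, \emph{Subexponential algorithms for unique games and related problems}, J. ACM 62 (2015).

\bibitem{BG} D. Bilyk, L. Grafakos, \emph{Distributional estimates for the bilinear Hilbert transform}, J. Geom. Anal. 16 (2006).

\bibitem{DT10} C. Demeter, C. Thiele, \emph{On the two-dimensional bilinear Hilbert transform}, Amer. J. Math. 132 (2010).

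\bibitem{DKT} P. Durcik, V. Kova\v c, C. Thiele, \emph{Power-type cancellation for the simplex Hilbert transform}, J. Anal. Math. 139 (2019).

\bibitem{DST} P. Durcik, L. Slav\'ikov\'a, C. Thiele, \emph{Local bounds for singular Brascamp--Lieb forms with cubical structure}, Math. Z. 302 (2022).

\bibitem{GM} J. Garnett, D. Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem{KLM} Z. Kelley, S. Lovett, R. Meka, \emph{Explicit separations between randomized and deterministic Number-on-Forehead communication}, arXiv:2308.12451.

\bibitem{K12} V. Kova\v c, \emph{Boundedness of the twisted paraproduct}, Rev. Mat. Iberoam. 28 (2012).

\bibitem{KTZ} V. Kova\v c, C. Thiele, P. Zorin-Kranich, \emph{Dyadic triangular Hilbert transform of two general functions and one not too general function}, Forum Math. Sigma 3 (2015).

\bibitem{LLWW} W. Li, B. Liu, H. Wang, S. Wu, \emph{The triangular Hilbert transform: the full H\"older range and maximal truncations}, arXiv:2612.22040.

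\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. 12 (1999).

\bibitem{OAI} OpenAI, \emph{The maximal triangular Hilbert transform at the symmetric point}, preprint, 2026, github.com/openai/math.

\bibitem{ZK} P. Zorin-Kranich, \emph{Cancellation for the simplex Hilbert transform}, Math. Res. Lett. 24 (2017).

\end{thebibliography}

\end{document}
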